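\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title{The threshold for clique resilience of powers of\\ Hamilton cycles in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer, \v{S}kori\'c, Steger, and Truji\'c stated that the triangle resilience of $\Gnp$ with respect to the square of a Hamilton cycle is $5/9\pm o(1)$ whenever $p\gg n^{-1/2}\log^3n$. We show that this is false in part of that range and determine the true threshold: the resilience is $o(1)$ for $p\ll n^{-1/3}$ and $5/9\pm o(1)$ for $p\gg n^{-1/3}$. More generally, the $K_{k+1}$-resilience with respect to the $k$-th power of a Hamilton cycle rises from $o(1)$ to $1-(k/(k+1))^k\pm o(1)$ at $n^{-3/11}$ for $k=3$, at $n^{-4/17}$ for $k=4$, and within a factor $\log^{4/k}n$ of $n^{-1/k}$ for every $k\ge5$. We also extend the codegree theorem of the same authors to all powers, and for squares we lower its density from $n^{-1/2}\log^3n$ to $n^{-1/2}\log^2n$.
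\end{abstract}

\section{Introduction}

A large part of extremal graph theory asks which minimum degree forces a given spanning subgraph. Dirac's theorem answers this for the Hamilton cycle. Its \emph{$k$-th power} $C_n^k$ is obtained by joining any two vertices at distance at most $k$ along the cycle. Here the answer was conjectured by P\'osa and Seymour and proved by Koml\'os, S\'ark\"ozy, and Szemer\'edi.

\begin{theorem}[\cite{KSS}]\label{thm:KSS}
For fixed $k$ and large $n$, every $n$-vertex graph with minimum degree at least $kn/(k+1)$ contains $C_n^k$.
\end{theorem}

The random graph $\Gnp$ contains $C_n^k$ with high probability (w.h.p.) once $p\gg n^{-1/k}$; see \cite{Rio} for $k\ge3$ and \cite{KNP} for $k=2$. Following Sudakov and Vu~\cite{SV}, one may ask whether all its subgraphs of minimum degree $(k/(k+1)+o(1))np$ do so as well. \v{S}kori\'c, Steger, and Truji\'c~\cite{SST} found the $k$-th power of an almost spanning cycle in such subgraphs for $p\gg(\log n/n)^{1/k}$. The spanning statement fails for all $p=o(1)$, since an adversary can cheaply remove every triangle at one vertex (see \cite{HLS}). For this reason Fischer, \v{S}kori\'c, Steger, and Truji\'c~\cite{FSST} proposed to limit the number of cliques which the adversary may destroy.

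\begin{definition}[\cite{FSST}]
The \emph{$K_{k+1}$-resilience} $r_k(\Gamma)$ of an $n$-vertex graph $\Gamma$ with respect to $C_n^k$ is the least $r$ such that some $C_n^k$-free spanning subgraph keeps, at every vertex, at least a $(1-r)$-fraction of the copies of $K_{k+1}$ in $\Gamma$ containing that vertex.
\end{definition}

The main theorem of \cite{FSST} states that w.h.p.\ $r_2(\Gnp)=5/9\pm o(1)$ if $p\gg n^{-1/2}\log^3n$. The following construction shows that this range is not correct.

Let $n^{-1/2}\log n\le p\ll n^{-1/3}$. Then w.h.p.\ all degrees are $(1\pm o(1))np$ and all codegrees are $(1\pm o(1))np^2$, so every vertex lies in $\Theta(n^2p^3)$ triangles. Fix a vertex $v$ with neighbourhood $N$. For every triangle $xyz$ with $x,y\in N$ and $z\notin N\cup\{v\}$, delete $xz$ and $yz$. The vertex $v$ loses no triangle. A vertex of $N$ loses $O(n^2p^4)$ edges, and each triangle it loses contains one of them, so it loses $O(n^3p^6)$ triangles. Any other vertex loses only triangles meeting $N$, of which it has $O(n^2p^4)$. Both bounds are $o(n^2p^3)$. However, a remaining triangle with two vertices in $N$ has its third vertex in $N\cup\{v\}$. Hence the square of a path starting at $v$ never leaves $N\cup\{v\}$, and $r_2(\Gnp)=o(1)$.

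The error lies in the reduction \cite[Theorem~3.2]{FSST}. There the edges in few triangles are discarded, and the loss at a vertex is bounded by counting only the discarded edges incident to it. In our example all edges inside $N$ are discarded, and $v$ loses every triangle.

Our main result determines the correct range, and does so for all powers. Put
\[
m_k:=\max\Big\{k,\ \frac{k^2+5k-2}{2k}\Big\},\qquad
p_k:=\begin{cases}n^{-1/m_k},&k\le4,\\ (\log^4n/n)^{1/k},&k\ge5.\end{cases}
\]
Thus $m_2=3$, $m_3=11/3$, $m_4=17/4$, and $m_k=k$ for $k\ge5$.

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $\gamma>0$ there are $c,C>0$ such that w.h.p.
\[
r_k(\Gnp)\le\gamma\quad\text{if }p\le cn^{-1/m_k},\qquad
r_k(\Gnp)=1-\Big(\frac k{k+1}\Big)^k\pm\gamma\quad\text{if }p\ge Cp_k.
\]
\end{theorem}

The two ranges meet up to a constant factor for $k\le4$, and up to a factor $O(\log^{4/k}n)$ for $k\ge5$. As $p_k\le n^{-1/(k+1)}$, the theorem also proves the conjecture from the last section of \cite{FSST} that the resilience has this value whenever $p\gg n^{-1/(k+1)}$. The lower bound on $r_k$ comes from a stronger statement.

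\begin{theorem}\label{thm:vertex}
For all $k\ge2$ and $\alpha>0$ there is $C$ such that for $p\ge Cp_k$ w.h.p.\ the following holds. If a spanning subgraph $G\subseteq\Gnp$ has $\delta(G)\ge(\frac k{k+1}+\alpha)np$ and each vertex lies in at least $\alpha n^kp^{\binom{k+1}2}$ copies of $K_{k+1}$ in $G$, then $C_n^k\subseteq G$.
\end{theorem}

To our knowledge, the best valid earlier range in either theorem is $p\ge C(\log n/n)^{1/(2k)}$. It follows from the spanning bandwidth theorem of Allen, B\"ottcher, Ehrenm\"uller, Schnitzer, and Taraz~\cite{ABEST}.

Our construction does not affect the second result of Fischer et al.\ \cite[Theorem~1.6]{FSST}, in which every edge is required to lie in many triangles. That result is the case $k=2$ of the next theorem, under the stronger assumption $p\ge Cn^{-1/2}\log^3n$.

\begin{theorem}\label{thm:codegree}
For all $k\ge2$ and $\alpha>0$ there is $C$ such that for $p\ge C(\log^4n/n)^{1/k}$ w.h.p.\ the following holds. If a spanning subgraph $G\subseteq\Gnp$ has $\delta(G)\ge(\frac k{k+1}+\alpha)np$ and, for $2\le j\le k$, each copy of $K_j$ in $G$ has at least $\alpha np^j$ common neighbours in $G$, then $C_n^k\subseteq G$.
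\end{theorem}

We use the absorbing method, and the overall plan is that of Nenadov and \v{S}kori\'c~\cite{NS} and of \cite{FSST}. There are three further ingredients. A cleaning process turns a graph of large minimum degree into a \emph{core}, in which all cliques extend. A random walk on the cliques of a core mixes rapidly, which provides connections. Finally, for $p\ge Cp_k$ every vertex reaches the core along a path of bounded length; this is where $m_k$ enters.

Section~\ref{sec:tools} collects tools and constructs cores. Section~\ref{sec:res} proves the upper bounds in Theorem~\ref{thm:main} and reduces the lower bound to Theorem~\ref{thm:vertex}. After some definitions in Section~\ref{sec:graphs}, we derive Theorems~\ref{thm:vertex} and~\ref{thm:codegree} in Section~\ref{sec:proof} from four lemmas. These are proved there and in Sections~\ref{sec:abs}--\ref{sec:esc}. Section~\ref{sec:end} lists what remains open.

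\section{Tools and preliminaries}\label{sec:tools}

Throughout, $k\ge2$ is fixed, $\theta:=1/(k+1)$, and $\Gamma\sim\Gnp$ has vertex set $V$. We write $N_G(S)$ for the set of \emph{common} neighbours of $S$, with $N_G(\varnothing)=V(G)$, and $e_G(S,T)$ for the number of pairs in $S\times T$ which are edges of $G$. Without a subscript these refer to $\Gamma$. Put
\[
M_t:=\prod_{i=1}^tnp^{\min\{i,k\}},\qquad\text{so that}\quad M_k=n^kp^{\binom{k+1}2}.
\]
Implicit constants may depend on $k$ and on the small constants in the statement at hand, but never on $C$. We assume that $\alpha$ is small and $n$ is large, and we ignore rounding. For the inequalities of Chernoff and Janson see \cite{JLR}.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
Let $\cF_1,\dots,\cF_t$ be families of sets of size at most $\ell$. Suppose that for every non-empty $I\subseteq[t]$ and every set $X$ with $|X|\le2\ell|I|$, some member of $\bigcup_{i\in I}\cF_i$ avoids $X$. Then there are pairwise disjoint sets $F_i\in\cF_i$, $i\in[t]$.
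\end{theorem}

\begin{lemma}\label{lem:basic}
If $np^k\ge\log^4n$, then w.h.p.\ the following hold.
\begin{enumerate}
\item[(P1)] $|N(S)|=(1\pm1/\log n)np^{|S|}$ whenever $|S|\le k$.
\item[(P2)] Let $j\in[k]$, let $R_1,\dots,R_t$ be disjoint $j$-sets, and let $W\subseteq V$. With $\mu=t|W|p^j$ and $s=(t+|W|)\log n$ we have $\sum_i|N(R_i)\cap W|=\mu\pm O(\sqrt{\mu s}+s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Chernoff's inequality gives (P1). The sum in (P2) counts the events $R_i\subseteq N(w)$ with $w\in W\setminus R_i$, and its mean is $\mu\pm|W|$. The events for distinct $(i,w)$ and $(i',w')$ share an edge only if $w\in R_{i'}$ and $w'\in R_i$. So each shares an edge with at most $k$ others, and they split into $k+1$ classes of independent events. By Chernoff's inequality in each class, the estimate fails with probability $O(e^{-3ks})$. There are at most $e^{ks}$ choices for given $j,t,|W|$.
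\end{proof}

Except in Proposition~\ref{prop:sparse}, we assume from now on that $np^k\ge\log^4n$ and that (P1) and (P2) hold. The case $j=1$ of (P2) gives
\begin{equation}\label{eq:edges}
e(S,T)=p|S||T|\pm o\big(wp(|S|+|T|)\big)\qquad\text{if }|S|,|T|=O(w)\text{ and }wp\gg\log n.
\end{equation}
In particular, a non-empty subgraph of $\Gamma$ with minimum degree $wp\gg\log n$ has at least $(1-o(1))w$ vertices.

\begin{lemma}\label{lem:over}
For every $\beta>0$ there is $D$ with the following property. Let $j\in[k]$, $|W|\le w$, and $wp^j\ge D\log n$. Every family of disjoint sets $R$ satisfying $1\le|R|\le j$ and $|N(R)\cap W|\ge(|W|+\beta w)p^{|R|}$ has at most $D|W|\log n/(wp^j)$ members.
\end{lemma}
\begin{proof}
If $t$ members have size $i$, then (P2) gives $\beta twp^i\le\frac12\beta t|W|p^i+O((t+|W|)\log n)$. For large $D$ this implies $twp^i=O(|W|\log n)$.
\end{proof}

\begin{lemma}\label{lem:cliques}
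Fix $\beta>0$. Let $|R|=r$, $1\le j\le k+1-r$, and let $S\subseteq N(R)$ have size $\sigma np^r$. The number of ordered $j$-cliques in $\Gamma[S]$ is at most
\[
\Big((1+\beta)\sigma^j+O\Big(\frac{\log n}{np^{r+j-1}}\Big)\Big)\prod_{i=r}^{r+j-1}np^i.
\]
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. Let $j\ge2$ and take $\beta'$ small in terms of $\beta$. All but $O(\log n/p)$ vertices $x\in S$ satisfy $|N(x)\cap S|\le(1+\beta')|S|p$. Indeed, either $|S|=O(\log n/p)$, or Lemma~\ref{lem:over} applies with $W=S$ and $w=|S|$. By (P1), the cliques starting at an exceptional vertex fit into the error term. For every other $x$, apply the induction hypothesis to $R\cup\{x\}$ and $S\cap N(x)$, with $\beta'$ in place of $\beta$.
\end{proof}

\subsection{Cores and disjoint embeddings}

For a set denoted by $U$ we always write $u:=|U|$ and $\kappa:=up^k$. We call $U$ \emph{uniform} if $\kappa\ge\log^2n$ and $|N(S)\cap U|=(1\pm\log^{-1/3}n)up^{|S|}$ for all $S\subseteq V$ with $|S|\le k$. In particular $V$ is uniform.

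\begin{definition}
Let $U$ be uniform. The class $\cG(U,\alpha)$ consists of the non-empty, not necessarily spanning, subgraphs $G\subseteq\Gamma$ in which every vertex has at least $(1-\theta+\alpha)up$ neighbours in $U$, and every $j$-clique, $2\le j\le k$, has at least $\alpha up^j$ common neighbours in $U$.

A non-empty graph $G^*\subseteq\Gamma[U]$ is a \emph{$(U,\beta)$-core} if every clique $Q$ of $G^*$ with $1\le|Q|\le k$ and every $x\in Q$ satisfy
\begin{equation}\label{eq:core}
|(N(Q)\cap U)\setminus N_{G^*}(x)|\le(\theta-\beta)up^{|Q|}.
\end{equation}
\end{definition}

Summing \eqref{eq:core} over $x\in Q$ shows that every $j$-clique $Q$ of a core, $j\in[k]$, satisfies
\begin{equation}\label{eq:coredeg}
(1-j\theta+\beta/2)up^j\le|N_{G^*}(Q)|\le2up^j.
\end{equation}
Hence $G^*\in\cG(U,\beta/2)$ and $|V(G^*)|\ge(1-\theta)u$.

\begin{lemma}\label{lem:core}
Let $U$ be uniform and let $G\subseteq\Gamma[U]$ be non-empty with $\delta(G)\ge(1-\theta+\alpha)up$. One can obtain a $(U,\alpha/4)$-core from $G$ by deleting $O(u\log n/\kappa)$ vertices and $O(u^2p\log n/\kappa)$ further edges.
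\end{lemma}
\begin{proof}
Let $W_x$ be the set of vertices of $N(x)\cap U$ which are not neighbours of $x$ in the current graph. It only grows, and initially $|W_x|\le(\theta-\alpha+o(1))up$. Apply the following rules for as long as possible, giving priority to the first.
\begin{enumerate}
\item If $|W_x|>(\theta-\alpha/2)up$, delete $x$.
\item If a clique $Q$ with $2\le|Q|\le k$ and a vertex $x\in Q$ violate \eqref{eq:core} with $\beta=\alpha/4$, delete the edges between $x$ and $Q-x$, and charge $Q-x$ to $x$.
\end{enumerate}
The sets charged to a vertex $x$ are disjoint. Let $W$ be the set $W_x$ just before the last charge to $x$. Then $|W|\le(\theta-\alpha/2)up$, so each set $R$ charged to $x$ satisfies $|N(R)\cap W|\ge(|W|+\alpha up/4)p^{|R|}$. By Lemma~\ref{lem:over} with $w=up$ and $j=k-1$, there are $O(up\log n/\kappa)$ such sets. So the second rule deletes $f=O(u^2p\log n/\kappa)$ edges in total.

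Let $Z$ be the set of deleted vertices at a time when $|Z|\le\alpha u/10$. Each of them lost at least $\alpha up/3$ edges before its deletion. By \eqref{eq:edges},
\[
|Z|\alpha up/3\le2f+e(Z,Z)\le2f+|Z|\alpha up/5.
\]
Thus $|Z|=O(u\log n/\kappa)=o(u)$, and $|Z|$ never reaches $\alpha u/10$. As $|V(G)|\ge(1-\theta)u$, the final graph is non-empty.
\end{proof}

The next lemma turns a single embedding into many disjoint ones. Haxell's theorem serves the same purpose in \cite{FSST}.

\begin{lemma}\label{lem:pack}
For every $\alpha>0$ there is $c>0$ with the following property. Let $U$ be uniform, $G\in\cG(U,\alpha)$, $\ell\ge1$, $t\ell\le cu$, and $\ell\log n\le c\kappa$. Let $S_1,\dots,S_t\subseteq V(G)\setminus U$ be non-empty, with no vertex in more than two of them. Let $\cF_1,\dots,\cF_t$ be families of subsets of $U$ of size at most $\ell$. Suppose that, for each $i$, every induced subgraph of $G$ which lies in $\cG(U,\alpha/2)$ and contains $S_i$ also contains a member of $\cF_i$. Then there are pairwise disjoint sets $F_i\in\cF_i$, $i\in[t]$.
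\end{lemma}
\begin{proof}
Let $I$ and $X\subseteq U$ be as in Theorem~\ref{thm:haxell}. Start with $Y=X$. As long as $|Y|\le\alpha u/8$ and some $R\subseteq V\setminus Y$ with $1\le|R|\le k$ has $|N(R)\cap Y|\ge\alpha up^{|R|}/2$, add $R$ to $Y$. The final set has size at most $\alpha u/4$. By Lemma~\ref{lem:over} with $w=u$, the number $h$ of added sets is at most $D(|X|+kh)\log n/\kappa$. For small $c$ this gives $kh<|I|/2$.

Therefore $|Y|\le3\ell|I|\le\alpha u/8$, and the process stopped because no set $R$ was left. Moreover, some $S_i$ with $i\in I$ avoids $Y$. The graph $G-Y$ contains $S_i$ and lies in $\cG(U,\alpha/2)$, so a member of $\cF_i$ avoids $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:res}

We begin with the sparse range.

\begin{proposition}\label{prop:sparse}
If $\tau:=np^{m_k}\le1$, then w.h.p.\ $r_k(\Gamma)=O(\tau)+o(1)$.
\end{proposition}
\begin{proof}
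If $np^k\le1$, then $n!\,p^{kn}=o(1)$, so w.h.p.\ $C_n^k\not\subseteq\Gamma$ and $r_k(\Gamma)=0$. We may thus assume $np^k>1$ and $k\le4$. Write $m=m_k\ge3$ and note that $km=\binom{k+3}2-4$.

Let $F$ be the $k$-th power of the path $0,1,\dots,k+2$. Its only non-edges are $\{0,k+1\}$, $\{0,k+2\}$, and $\{1,k+2\}$. Fix $v\in V$. Let $H$ consist of the images of the edge $\{k+1,k+2\}$ under all embeddings of $F$ into $\Gamma$ which send $0$ to $v$. Then $\Gamma-H$ admits no such embedding, and so contains no $C_n^k$. It remains to bound the loss at an arbitrary vertex $z$.

We use a standard moment estimate. Consider a fixed graph in which some vertices, the roots, have prescribed images. Let $Y$ be the set of other vertices. For $I\subseteq Y$ let $\mu(I)=n^{|I|}p^{f(I)}$, where $f(I)$ counts the edges meeting $I$. Put $h=\lceil\log^2n\rceil$. List $h$ embeddings one after another, and classify each by the set $I$ of vertices which it maps outside all earlier ones. This shows that the $h$-th moment of the number of embeddings is at most $\Lambda^h$, where
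\[
\Lambda=\mu(Y)+(\log n)^{O(1)}\max_{I\subsetneq Y}\mu(I).
\]
By Markov's inequality, w.h.p.\ every placement of the roots has at most $2\Lambda$ embeddings.

We apply this to $F$, possibly with added edges to a root. Let $g(i)=i(k+2)-\binom i2-4-(i-2)m$. Then $g(k+2)=0$, $g(k+1)=m-1$, and $g(1)>m-1$. By concavity, $g(i)>m-1$ for $1\le i\le k$. If an $i$-set $I$ meets $a$ non-edges of $F$ and $b$ added edges, then
\[
\mu(I)=\tau^{i-2}n^2p^{g(i)+4-a+b}.
\]

\emph{Edges of $H$ at $z$.} Send $0$ to $v$ and one of $k+1,k+2$ to $z$. Then $a\le2$, so $\mu(I)\le\tau^{i-1}np\cdot p^{g(i)-(m-1)}$. This is $\tau^knp$ for $i=k+1$ and at most $n^{-\Omega(1)}np$ for $1\le i\le k$. Also $\mu(\varnothing)=1$. Hence $\deg_H(z)=O(\tau')np$, where $\tau'=\tau+n^{-\Omega(1)}$.

\emph{Edges of $H$ inside $N(z)$.} We always have $a\le3$. Thus $\mu(I)\le n^{-\Omega(1)}n^2p^3$ for $2\le i\le k$. The same holds for $i\le1$, where $\mu(I)\le np^k$. If $z$ is the image of one of $1,\dots,k$, we make that vertex a second root and obtain $\mu(Y)\le\tau^{k-1}n^2p^m\le\tau n^2p^3$. Otherwise we add edges from $k+1$ and $k+2$ to a root placed at $z$; this is $0$ if $z=v$, and a new vertex if not. Then $\mu(Y)=\tau^kn^2p^3$, while for $i=k+1$ we have $b\ge1$ and $\mu(I)\le n^2p^{m+1}$. Hence $N(z)$ spans $O(\tau')n^2p^3$ edges of $H$.

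By Chernoff's inequality, w.h.p.\ every $j$-set with $j<k$ has at most $2np^j$ common neighbours, and every $k$-set has at most $\lambda np^k$, where $\lambda=2+\log^2n/(np^k)$. So $z$ loses $O(\lambda\tau')M_k$ copies of $K_{k+1}$. Since $m>k$, we have $\lambda\tau'=2\tau+o(1)$. By Janson's inequality, $z$ lies in $\Omega(M_k)$ copies with probability $1-e^{-\Omega(np)}$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Proposition~\ref{prop:sparse}. Let $p\ge Cp_k$. As in \cite{FSST}, fix a set $A$ of $\lfloor\theta n\rfloor+1$ vertices and delete all edges inside it. This destroys every $C_n^k$, whose independence number is $\lfloor\theta n\rfloor$. W.h.p.\ every $j$-set, $j\le k$, has $(1-\theta\pm o(1))np^j$ common neighbours outside $A$. So at each vertex, a $((1-\theta)^k-o(1))$-fraction of the copies of $K_{k+1}$ have their other vertices outside $A$, and these survive. This gives the upper bound.

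Conversely, let $G$ keep at least a $((1-\theta)^k+\gamma)$-fraction of the copies at each vertex. If $\deg_G(v)=\sigma np$, then (P1) and Lemma~\ref{lem:cliques}, with $R=\{v\}$ and $j=k$, give $\sigma^k\ge(1-\theta)^k+\gamma/2$. Thus Theorem~\ref{thm:vertex} applies to $G$ with some $\alpha=\alpha(k,\gamma)$.
\end{proof}

\section{Definitions of some graphs}\label{sec:graphs}

We write $\overline Q$ for the reversal of a sequence $Q$, and $QQ'$ for concatenation. A \textbf{$k$-path} is a sequence of at least $k$ distinct vertices in which any two at distance at most $k$ are adjacent. Its \emph{ends} are the ordered cliques $\ba$ and $\bb$ formed by its first and last $k$ vertices, and it goes \emph{from $\ba$ to $\bb$}. A $k$-path from $\ba$ to $\bb$ and an otherwise disjoint one from $\bb$ to $\mathbf c$ combine to a $k$-path from $\ba$ to $\mathbf c$.

A \textbf{spike path} of length $m$ from $Q_0$ to $Q_m$ is a sequence $Q_0,\dots,Q_m$ of disjoint ordered $k$-cliques such that each $Q_{i-1}\overline{Q_i}$ is a $k$-path. Then $Q_i\overline{Q_{i-1}}$ is a $k$-path too. We take this notion from \cite{AKPP}; it was used for resilience in random hypergraphs in \cite{APP}.

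An \textbf{$X$-absorber} is a set $A$ disjoint from $X$, together with disjoint ordered $k$-cliques $\ba,\bb$ in $A$, such that for every $X'\subseteq X$ there is a $k$-path from $\ba$ to $\bb$ with vertex set $A\cup X'$.

\section{Proof of Theorems~\ref{thm:vertex} and~\ref{thm:codegree}}\label{sec:proof}

We rely on four lemmas.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Let $U$ be uniform with $\kappa\ge\log^3n$, let $G\in\cG(U,\alpha)$, and let $x\in V(G)\setminus U$. Then $G$ has an $\{x\}$-absorber $A\subseteq U$ of size $O(\log^2n)$.
\end{lemma}

\begin{lemma}[Connecting Lemma]\label{lem:con}
For every $\alpha>0$ there is $K$ with the following property. Let $U$ be uniform with $\kappa\ge K\log^2n$, let $G\in\cG(U,\alpha)$, and let $\ba,\bb$ be disjoint ordered $k$-cliques of $G$. Then $G$ contains a $k$-path from $\ba$ to $\bb$, and also a spike path of odd length from $\ba$ to $\bb$. Each has at most $K\log n$ vertices, and those outside $\ba$ and $\bb$ lie in $U$.
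\end{lemma}

\begin{lemma}[Covering Lemma]\label{lem:cov}
For all $\alpha,\zeta>0$ there is $C$ such that for $np^k\ge C\log^4n$ w.h.p.\ the following holds. The vertex set of every $G\subseteq\Gamma$ with $\delta(G)\ge(1-\theta+\alpha)np$ can be partitioned into at most $\zeta n/\log^3n$ pieces, each a $k$-path of $G$ or a single vertex.
\end{lemma}

\begin{lemma}[Escape Lemma]\label{lem:esc}
For every $\alpha>0$ there are $\eta,C>0$ such that for $p\ge Cp_k$ w.h.p.\ the following holds. Let $G$ be as in Theorem~\ref{thm:vertex}. Let $G^*\subseteq G$ have at least $(1-\eta)n$ vertices and $\delta(G^*)\ge(1-\theta+\alpha/8)np$. If $v\notin X$, $|X|\le\eta n$, and $|N(v)\cap X|\le\eta np$, then $G-X$ has a $k$-path on $4k+1$ vertices which contains $v$ and whose ends are cliques of $G^*$.
\end{lemma}

\subsection{Proof of the main results}

Theorem~\ref{thm:codegree} is the case $\cP=\varnothing$ of the following statement.

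\begin{proposition}\label{prop:ham}
For all $\alpha,\eta>0$ there are $\zeta,C>0$ such that for $np^k\ge C\log^4n$ w.h.p.\ the following holds. Every $G\in\cG(V,\alpha)$ has a set $W\subseteq V(G)$ with these two properties.
\begin{enumerate}
\item $|W|\le\eta n$, and $|N(v)\cap W|\le\eta np$ for all $v\in V$.
\item Let $\cP$ be a family of disjoint $k$-paths in $\Gamma-W$ whose ends are cliques of $G$. If $\cP$ covers $V\setminus V(G)$ and has at most $\zeta n/\log^3n$ vertices, then $C_n^k\subseteq G\cup\bigcup\cP$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume $\eta\le\alpha/2$. Choose $\xi$ small in terms of $\alpha$ and $\eta$, then $\zeta$ small in terms of $\xi$, and then $C$ large. Pick disjoint sets $U_1,\dots,U_4\subseteq V$ uniformly at random with
\[
|U_1|=|U_2|=\eta n/4,\qquad|U_3|=|U_4|=\xi n/\log^2n.
\]
By Chernoff's inequality we may fix a choice in which each $U_i$ is uniform and $G\in\cG(U_i,\alpha/2)$. Then $W:=V(G)\cap\bigcup_iU_i$ has the first property. Put $X:=V(G)\cap(U_3\cup U_4)$.

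By the Absorbing Lemma and Lemma~\ref{lem:pack} with $\ell=O(\log^2n)$, the set $U_1$ contains disjoint $\{x\}$-absorbers for all $x\in X$. By the Connecting Lemma and Lemma~\ref{lem:pack} with $\ell=O(\log n)$, we can join them in a row by disjoint $k$-paths through $U_2$. In both applications $t\ell=O(\xi n)$, which is small enough. We obtain an $X$-absorber $A\subseteq U_1\cup U_2$. Let $P_0$ be its path with vertex set $A$.

The graph $G-(A\cup X)$ has minimum degree at least $(1-\theta+\alpha/2)np$. Partition it using the Covering Lemma. Remove the vertices of $\cP$ from the pieces, and break each resulting segment with fewer than $k$ vertices into single vertices. Each removed vertex creates at most $2k$ new pieces. Adding $P_0$ and the paths of $\cP$ gives a partition of $V\setminus X$ into at most $(2k+3)\zeta n/\log^3n$ pieces.

A vertex of a graph in $\cG(U_3,\alpha/4)$ extends greedily to a $k$-clique using vertices of $U_3$. By Lemma~\ref{lem:pack}, we can extend all single-vertex pieces in this way disjointly. Now every piece is a $k$-path whose ends are cliques of $G$. Order the pieces cyclically, and join each to the next through $U_4$ using the Connecting Lemma and Lemma~\ref{lem:pack}. This is possible because $t\ell=O(\zeta n/\log^2n)$ and $|U_4|p^k\ge\xi C\log^2n$.

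We obtain the $k$-th power of a cycle which misses only a set $X'\subseteq X$. Replacing $P_0$ by the path on $A\cup X'$ with the same ends gives $C_n^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Take $\eta$ from the Escape Lemma. Lemma~\ref{lem:core} with $U=V$ gives a subgraph $G^*\in\cG(V,\alpha/8)$ of $G$. Apply Proposition~\ref{prop:ham} to $G^*$ with $\eta/2$, obtaining $\zeta$ and $W$. The set $V_0:=V\setminus V(G^*)$ has size $O(\log n/p^k)$, so $(4k+1)|V_0|\le\zeta n/\log^3n$ for large $C$. It suffices to cover $V_0$ by disjoint paths from the Escape Lemma which avoid $W$.

We choose these paths one at a time. Let $X$ be the set of vertices on the paths chosen so far, so that $|X|=o(n)$. We always treat next an uncovered $v\in V_0$ for which $|N(v)\cap X|$ is largest. The Escape Lemma applies to $v$ and $X\cup W$ provided that $|N(v)\cap X|\le\eta np/2$.

To check this, call a vertex \emph{urgent} once it has $\eta np/4$ neighbours in $X$. By Lemma~\ref{lem:over}, at any time only $O(\log n/p)$ vertices are urgent. While $v$ is urgent and uncovered, each step covers a new urgent vertex. Hence $|N(v)\cap X|\le\eta np/4+O(\log n/p)\le\eta np/2$.
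\end{proof}

\subsection{Proof of the Covering Lemma}

We need a weak form of the result of \cite{SST}, but for all large vertex subsets at once. The failure probability in \cite{SST} does not allow this union bound for $k\ge3$, so we argue directly.

Call disjoint sets $X,Y$ \emph{$(\eps,d)$-regular} in $G$ if $e_G(X',Y')\ge(d-\eps)p|X'||Y'|$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. Subsets of relative size at least $\mu$ are then $(\eps/\mu,d)$-regular. We use the sparse regularity lemma and the inheritance lemma of \cite{ABHKP}, in the following forms (see \cite[Section~2]{ABEST}).
\begin{enumerate}
\item[(R1)] For all $\eps>0$, $a\in[0,1]$, and $r_0$ there is $r_1$ such that the following holds for $d\in[0,1]$. Let $G$ have $s$ vertices and $\delta(G)\ge asp$, and let $e_G(X,Y)\le(1+\eps^2/1000)p|X||Y|$ for all disjoint $X,Y$ of size at least $\eps s/r_1$. Then all but at most $\eps s$ vertices can be split into $r\in[r_0,r_1]$ equal parts, each $(\eps,d)$-regular with at least $(a-d-\eps)r$ others.
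\item[(R2)] For all $\eps',d>0$ there are $\eps,D>0$ such that w.h.p.\ the following holds. If $X,Y$ have size at least $Dp^{-2}\log n$ and are $(\eps,d)$-regular in $G\subseteq\Gamma$, then $X\cap N(z)$ and $Y\cap N(z)$ are $(\eps',d)$-regular in $G$ for all but at most $Dp^{-2}\log n$ vertices $z$.
\end{enumerate}

\begin{claim}\label{cl:count}
For all $j\in[k]$ and $d>0$ there are $\eps,D>0$ such that w.h.p.\ the following holds. If $X_0,\dots,X_j$ have size at least $Dp^{-j}\log n$ and are pairwise $(\eps,d)$-regular in $G\subseteq\Gamma$, then $G$ has $\Omega(p^{\binom{j+1}2}\prod_i|X_i|)$ cliques with one vertex in each $X_i$.
\end{claim}
\begin{proof}
The case $j=1$ holds by definition. Let $j\ge2$ and let $\eps'$ be small. By regularity, Lemma~\ref{lem:over}, and (R2), at least half of the vertices $z\in X_0$ have the following properties. For all $i\ge1$ we have $|N_G(z)\cap X_i|\ge dp|X_i|/2$ and $|N(z)\cap X_i|\le2p|X_i|$, and the sets $N(z)\cap X_i$ are pairwise $(\eps',d)$-regular. The sets $N_G(z)\cap X_i$ are then pairwise $(4\eps'/d,d)$-regular, and induction applies to them.
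\end{proof}

\begin{claim}\label{cl:almost}
For every $\nu>0$ and large $C$, w.h.p.\ the following holds. If $G\subseteq\Gamma$ has $s\ge n/\log^3n$ vertices and $\delta(G)\ge(1-\theta+\alpha/3)sp$, then $O(p^{-k})$ disjoint $k$-paths of $G$ cover all but $\nu s$ of its vertices.
\end{claim}
\begin{proof}
By \eqref{eq:edges} we may apply (R1), with $d=\alpha/10$, small $\eps$, and large $r_0$. By the Hajnal--Szemer\'edi theorem, or by Theorem~\ref{thm:KSS}, all but at most $k$ parts can be grouped into pairwise regular $(k+1)$-tuples.

Consider one tuple, and suppose that at least a $\nu/3$-fraction of each of its parts is uncovered. As $sp^k\ge C\log n$, Claim~\ref{cl:count} gives $\Omega(s^{k+1}p^{\binom{k+1}2})$ transversal cliques on uncovered vertices. Since $np^{k-1}\ge n^{1/k}$, Lemma~\ref{lem:cliques} with $R=\varnothing$ shows that $G$ has $O(s^kp^{\binom k2})$ cliques of size $k$. Repeatedly discard the transversal cliques through a $k$-set which lies in fewer than $h$ of them. For a suitable $h=\Omega(sp^k)$ some cliques survive. Using these we greedily build a $k$-path which visits the parts cyclically and has $h$ vertices in each.

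Repeat this as long as possible in every tuple. We use $O(s/h)=O(p^{-k})$ paths and leave at most $(\eps+k/r_0+\nu/3)s\le\nu s$ vertices.
\end{proof}

We finish with the bootstrapping argument of \cite{NS2}, as in \cite{FSST}. The graph $G$ in the lemma has at least $n/2$ vertices. Partition them randomly into $B_1,\dots,B_q$, where $|B_{i+1}|=|B_i|/2$ and $n/\log^3n\le|B_q|\le3n/\log^3n$. Then $q=O(\log\log n)$. By Chernoff's inequality we may assume that each vertex has at least $(1-\theta+\alpha/2)|B_i|p$ neighbours in each $B_i$.

Let $\nu$ be small and $L_0=\varnothing$. For $i=1,\dots,q$ apply Claim~\ref{cl:almost} to $G[B_i\cup L_{i-1}]$, and let $L_i$ be the uncovered set. Inductively $|L_{i-1}|\le2\nu|B_{i-1}|=4\nu|B_i|$, so the degree condition holds and $|L_i|\le2\nu|B_i|$. We end with $O(qp^{-k})=o(n/\log^3n)$ paths and at most $6\nu n/\log^3n$ single vertices. \qed

\section{Proof of the Absorbing Lemma}\label{sec:abs}

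The construction is of the kind used in \cite{KO,AKPP,NS}. Greedily choose ordered $k$-cliques $\ba,\bb$ in $U$ such that $\ba\,x\,\overline{\bb}$ is a $k$-path. The Connecting Lemma gives a spike path $Q_0,\dots,Q_{2r-1}$ in $U$ from $\ba$ to $\bb$, with $r=O(\log n)$. Read the indices modulo $2r$.

For $i=1,\dots,r-1$ in turn, find a $k$-path $P_i$ from $\overline{Q_i}$ to $Q_{-i}$ whose $O(\log n)$ other vertices are new and lie in $U$. The Connecting Lemma allows this, as deleting $O(\log^2n)=o(\kappa)$ vertices from $G$ leaves a member of $\cG(U,\alpha/2)$. Put $P_{-i}:=\overline{P_i}$, which goes from $\overline{Q_{-i}}$ to $Q_i$. Consider the sequences
\[
Q_0\,P_1\,P_{-2}\,P_3\cdots P_{\pm(r-1)}\,\overline{Q_r}
\qquad\text{and}\qquad
Q_0\,x\,P_{-1}\,P_2\,P_{-3}\cdots P_{\mp(r-1)}\,\overline{Q_r}.
\]
Each junction is either $Q_0\,x\,\overline{Q_{-1}}$, or $Q_i\overline{Q_j}$ for consecutive cliques of the spike path. So both sequences are $k$-paths from $Q_0$ to $\overline{Q_r}$, and their vertex sets differ exactly in $x$. \qed

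\section{Proof of the Connecting Lemma}\label{sec:con}

We treat both kinds of path together. Let $\sigma$ be either the identity or the reversal of $k$-tuples. A \emph{chain} is a sequence of disjoint ordered $k$-cliques $Q_0,\dots,Q_m$, its \emph{blocks}, such that each $Q_{i-1}\sigma(Q_i)$ is a $k$-path. We need a chain from $\ba$ to $\bb$ with $m$ odd.

A block can be added at either end of a chain one vertex at a time. Each new vertex must be a common neighbour of a certain $k$-clique, its \emph{base}, which lies in the current and the preceding block. Of two added vertices in a common base or block, the earlier belongs to the base of the later.

Let $G^*$ be the core which Lemma~\ref{lem:core} gives for $G[U]$. We first extend $\ba$ and $\bb$ into $G^*$, and then connect inside $G^*$. Implicit constants in this section do not depend on $K$.

\subsection{Reaching the core}

Put $\beta=\alpha/(4k+4)$. An \emph{obstacle} is a set $B$ of vertices and pairs of vertices. Its weight $\|B\|$ is the number of its vertices plus $16k/(\beta up)$ times the number of its pairs. A set \emph{avoids} $B$ if it contains no vertex and no pair from $B$.

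\begin{claim}\label{cl:obstacle}
If $\|B\|\le\beta u$, then there is an obstacle $B'$ with $\|B'\|\le\|B\|/(4k)$ and the following property. For every $k$-set $Q$ avoiding $B'$, at most $\alpha\kappa/2$ vertices $y\in N(Q)$ satisfy $y\in B$, or $xy\in B$ for some $x\in Q$.
\end{claim}
\begin{proof}
Let $Z$ be the set of vertices in $B$, and let $W_x=\{y:xy\in B\}$. Put the following into $B'$:
\begin{enumerate}
\item all vertices $x$ with $|W_x|>\beta up$;
\item all vertices in a maximal family of disjoint $k$-sets $R$ with $|N(R)\cap Z|\ge2\beta\kappa$;
\item for each $x$ with $|W_x|\le\beta up$, all pairs $xy$ with $y$ in a maximal family of disjoint $(k-1)$-sets $R\not\ni x$ with $|N(R)\cap W_x|\ge2\beta\kappa$.
\end{enumerate}
The first item has weight at most $\|B\|/(8k)$. By Lemma~\ref{lem:over}, the second gives $O(|Z|\log n/\kappa)$ vertices, and the third gives $O(|W_x|\log n/\kappa)$ pairs for each $x$. Together these have weight $o(\|B\|)$. If $Q$ avoids $B'$, then by maximality $N(Q)$ meets each of the $k+1$ sets $Z$ and $W_x$, $x\in Q$, in fewer than $2\beta\kappa$ vertices.
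\end{proof}

Let $A_0$ consist of the vertices and the further edges deleted in Lemma~\ref{lem:core}, so that $\|A_0\|=o(u)$. For $t\ge1$ define
\[
B_t:=\bigcup_{\max\{0,t-2k\}\le s<t}A_s\qquad\text{and}\qquad A_t:=B_t'.
\]
Then $\|A_t\|$ is at most half the largest weight among its (at most) $2k$ predecessors. So the claim applies at every step. A non-empty obstacle has weight at least $1/n$, so there is a multiple $T=O(\log n)$ of $k$ with $A_t=\varnothing$ for all $t>T$.

Starting from $\ba$, add unused vertices $y_{T+2k},\dots,y_2,y_1\in U$ in this order. We require that neither $y_t$ nor any pair joining it to its base lies in $B_t$. The base of $y_t$ then avoids $A_t$. This is trivial for $t>T$. For $t\le T$, the base consists of vertices $y_s$ with $t<s\le t+2k$, and $A_t\subseteq B_s$ for these $s$. As $G\in\cG(U,\alpha)$, the claim leaves at least $\alpha\kappa/2-O(\log n)>0$ choices for $y_t$.

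The last block $\ba^*$ avoids $A_0$, so it is a clique of $G^*$. In the same way we build, disjointly, a chain from a clique $\bb^*$ of $G^*$ to $\bb$. Let $F$ be the set of the $O(\log n)$ vertices on these two chains.

\subsection{A random walk in the core}

Let $(x_1,\dots,x_{k+1})$ be a uniformly random ordered $(k+1)$-clique of $G^*$. Let each later $x_i$ be a uniformly random common neighbour in $G^*$ of the preceding $k$ vertices. By symmetry this sequence is stationary, and the law $\pi$ of $k$ consecutive vertices is invariant under permutations. Every ordered $k$-clique of $G^*$ has $\pi$-measure at least $n^{-k-1}$. The probability of a segment $(x_1,\dots,x_m)$ is proportional to $\prod_{i=2}^{m-k}|N_{G^*}(\{x_i,\dots,x_{i+k-1}\})|^{-1}$, so its law is invariant under reversal.

For random variables $X,Y$ with finite ranges, let $\rho$ be the norm of $f(X)\mapsto\E[f(X)\mid Y]$ on functions of mean zero, and put $q(X;Y)=1-\rho^2$. This is symmetric in $X$ and $Y$, and it is the largest $q\le1$ with $\E\Var(f(X)\mid Y)\ge q\Var f(X)$ for all $f$. Let $q(X;Y\mid Z)$ be its minimum over the conditional laws given the value of $Z$. Revealing first $Y$ and then $Y'$ shows that
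\begin{equation}\label{eq:chain}
q(X;(Y,Y')\mid Z)\ge q(X;Y\mid Z)\,q(X;Y'\mid(Y,Z)).
\end{equation}
The following local-to-global argument is in the spirit of those for high-dimensional expanders, such as \cite{AL}.

\begin{claim}\label{cl:gap}
$q\big((x_1,\dots,x_k);(x_{k+1},\dots,x_{2k})\big)=\Omega(1)$.
\end{claim}
\begin{proof}
By \eqref{eq:chain} and symmetry, the left side is at least the product of $q(x_i;x_j\mid(x_{i+1},\dots,x_{j-1}))$ over $1\le i\le k<j\le2k$. The factors with $j-i>k$ equal $1$. For any other factor we condition on a clique $R$ of size $r\le k-1$. Put $A=N_{G^*}(R)$ and $w=up^r$. By \eqref{eq:coredeg} and the sentence following it, $2\theta w\le|A|\le2w$.

Given $R$, the pair $(x_i,x_j)$ is an ordered edge $xy$ of $G^*[A]$. Its probability is proportional to the number of $(k+1)$-cliques containing $R\cup\{x,y\}$. By \eqref{eq:coredeg}, these weights agree up to a constant factor. Consider the bipartite graph on two copies of $A$ with these weighted edges. The second largest eigenvalue of the random walk on it is the relevant $\rho$. Cheeger's inequality~\cite{SJ} states that this eigenvalue is at most $1-\Phi^2/2$, where $\Phi$ is the conductance. All degrees are $\Theta(wp)$. So it suffices to show, for $S,T\subseteq A$ with $s:=|S|+|T|\le|A|$, that
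\[
\partial:=e_{G^*}(S,A\setminus T)+e_{G^*}(T,A\setminus S)=\Omega(wps).
\]
Each vertex of $G^*[A]$ has degree at least $\theta wp$. If $s\le\theta w$, then \eqref{eq:edges} gives
\[
\partial\ge\theta wps-2e(S,T)\ge\theta wps-ps^2/2-o(wps)\ge\theta wps/3.
\]
Now let $s>\theta w$. By \eqref{eq:core}, each vertex of $A$ lies in at most $(\theta-\alpha/4)wp$ edges of $\Gamma[A]$ which are not in $G^*$. As $2|S||T|\le s|A|/2$, \eqref{eq:edges} gives
\[
\partial\ge p(s|A|-2|S||T|)-o(pw^2)-(\theta-\alpha/4)wps\ge(\alpha/4-o(1))wps.\qedhere
\]
\end{proof}

Let $P$ be the Markov kernel which moves from $(x_1,\dots,x_k)$ to $\sigma(x_{k+1},\dots,x_{2k})$. It has stationary law $\pi$. By Claim~\ref{cl:gap}, its norm $\rho$ on mean-zero functions in $L^2(\pi)$ is bounded away from $1$. Hence there is $L=O(\log n)$ such that
\begin{equation}\label{eq:mix}
\Big|\frac{P^m(Q,Q')}{\pi(Q')}-1\Big|\le\rho^mn^{k+1}\le\frac12\qquad\text{for all $Q,Q'$ and all $m\ge L$.}
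\end{equation}

Choose $m\in\{3L,3L+1\}$ so that the complete chain will have odd length. Run $P$ from $Q_0=\ba^*$, conditioned on $Q_m=\bb^*$. It remains to show that with positive probability the blocks are disjoint and the inner blocks avoid $F$. There are $O(\log^2n)$ bad events. Each says that a given position in an inner block holds the same vertex as another given position, or holds a given vertex of $F$.

A bad event involves at most two blocks. So there are $g,h$ with $h-g\ge L$ such that it depends only on $Q_0,\dots,Q_g$ and $Q_h,\dots,Q_m$. By \eqref{eq:mix}, the joint law of these two segments is at most $3$ times the law of two independent walks: one run from $\ba^*$, and the time-reversed one run from $\bb^*$. In both, each new vertex is uniform among at least $\theta\kappa$ candidates, by \eqref{eq:coredeg}. Thus each bad event has probability at most $3/(\theta\kappa)$. The union bound is $O(\log^2n/\kappa)<1$ for large $K$. This proves the Connecting Lemma. \qed

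\section{Proof of the Escape Lemma}\label{sec:esc}

We first prove a version of Lemma~\ref{lem:over} for sets which may overlap.

\begin{claim}\label{cl:spread}
For every $\beta>0$ there is $\delta>0$ such that w.h.p.\ the following holds for all $z\in V$ and $W\subseteq N(z)$. If $R,R'$ are independent samples from any distribution on $(k-1)$-sets $R\not\ni z$ with $|N(R)\cap W|\ge(|W|+\beta np)p^{k-1}$, then $\E\,p^{-|R\cap R'|}>1+\delta$.
\end{claim}
\begin{proof}
Assume $\beta<1$. Put $\eps=\beta/6$, $\delta=\eps^3/2$, and $t=\lceil p^{1-k}/\delta\rceil$. Note that $t\log n=o(np)$. Fix $z$ and $(k-1)$-sets $R_1,\dots,R_t$ avoiding $z$ such that
\begin{equation}\label{eq:spread}
\sum_{a,b\in[t]}p^{-|R_a\cap R_b|}\le(1+2\delta)t^2.
\end{equation}
Let $\phi(y)$ count the indices $a$ with $R_a\subseteq N(y)$. For $y\notin\{z\}\cup\bigcup_aR_a$, its mean is $\mu=tp^{k-1}$ and its variance is at most $2\delta\mu^2$. By Chebyshev's inequality, the event that $y\in N(z)$ and $\phi(y)<(1-\eps)\mu$ has probability at most $\eps p$. These events are independent, so with probability $1-e^{-\Omega(np)}$ at most $2\eps np$ of them occur. W.h.p.\ this holds for all $e^{o(np)}$ choices of $z,R_1,\dots,R_t$. Then, by (P1), every $W\subseteq N(z)$ satisfies
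\begin{align*}
\sum_a|N(R_a)\cap W|&=\sum_{y\in N(z)}\phi(y)-\sum_{y\in N(z)\setminus W}\phi(y)\\
&\le(1+o(1))\mu np-(1-\eps)\mu(np-|W|-3\eps np)<\mu(|W|+\beta np).
\end{align*}
If a distribution violated the claim, then $t$ independent samples from it would satisfy \eqref{eq:spread} in expectation. Some outcome would then contradict the last display.
\end{proof}

Fix $v$. For $k\le t\le2k$ let $\cP_t$ be the set of $k$-paths $(v,x_1,\dots,x_t)$ in $\Gamma$. By (P1), $|\cP_t|=(1\pm o(1))M_t$. A pair $(P,P')\in\cP_t^2$ with $P=(v,x_1,\dots,x_t)$ has \emph{type} $I=\{i\in[t]:x_i\in P'\}$. For $I\ne\varnothing$ put $\Lambda_I=n^{|I|}p^{f}$, where $f$ counts the pairs in $I\cup\{0\}$ at distance at most $k$. Then $\Lambda_I\ge M_{|I|}\ge np$. Choosing $P'$ first shows that the expected number of pairs of type $I$ is $\mu_I=O(M_t^2/\Lambda_I)$.

We control these counts by the deletion method of R\"odl and Ruci\'nski~\cite{RR}. Let $h=\lceil2\log_2n\rceil$. Suppose that every set of at most $2th$ vertices other than $v$ is avoided by more than $2\mu_I$ pairs of type $I$. Then there are more than $(2\mu_I)^h$ sequences of $h$ such pairs in which different pairs share only $v$. The expected number of these sequences is at most $\mu_I^h$, so this has probability at most $n^{-2}$. Hence w.h.p.\ every $v$ has a set $Z_v\not\ni v$ of size $O(\log n)$ such that, for all $t$ and $I\neq\varnothing$,
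\begin{equation}\label{eq:pairs}
\text{$O(M_t^2/\Lambda_I)$ pairs of type $I$ avoid $Z_v$.}
\end{equation}
By (P1), only $o(M_t)$ paths of $\cP_t$ meet $Z_v$.

Put $\tau=np^{m_k}\ge C$. Let $n_i=np$ for $i\le k$ and $n_i=n$ for $i>k$, so that $x_i$ takes at most $2n_i$ values. The definition of $m_k$ is used only for the following inequality:
\begin{equation}\label{eq:mk}
\Lambda_I\,p^{\min\{s,k\}-1}\ge\tau n_i\qquad\text{whenever $i\in I$ and $s:=|I|\ge2$.}
\end{equation}
Indeed, if $s>k$, the left side is at least $M_{k+1}p^{k-1}=n\cdot n^kp^{(k^2+5k-2)/2}\ge n\tau^k$. If $s\le k$, then $\Lambda_I/n_i\ge M_s/(np)$, because for $i>k$ the pair $\{0,i\}$ is not counted. Moreover, $M_sp^{s-1}/(np)=(np^{(s+4)/2})^{s-1}\ge\tau$, as $(k+4)/2\le m_k$.

Now let $G$, $G^*$, and $X$ be as in the lemma, with $\eta=\alpha/100$. Put $Y=X\cup(V\setminus V(G^*))$. Let $A_z=N_{G^*}(z)\setminus Y$ for $z\in V(G^*)$, and $A_z=N_G(z)\setminus Y$ for all other $z$. Put $W_z=N(z)\setminus A_z$. By Lemma~\ref{lem:over}, the set $Y'$ of vertices with at least $\alpha np/20$ neighbours in $Y$ has size $O(\log n/p)=o(np)$. Every $z\notin Y'$ satisfies $|W_z|\le(\theta-\alpha/16)np$.

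Call a path of $\cP_t$ \emph{stuck} if the set $Q$ of its last $k$ vertices has $|\bigcap_{z\in Q}A_z|<\theta np^k$.

\begin{claim}\label{cl:stuck}
For $k\le t<2k$, at most $(O(\tau^{-1/2})+o(1))M_t$ paths of $\cP_t$ are stuck.
\end{claim}
\begin{proof}
We may ignore the paths meeting $Z_v$. By \eqref{eq:pairs}, for each $i$ there are $O(M_t^2/(np))$ pairs of the remaining paths with the same $x_i$. By the Cauchy--Schwarz inequality, only $O(M_t\sqrt{|Y'|/(np)})=o(M_t)$ of these paths have $x_i\in Y'$. We ignore them too.

For a stuck path, (P1) shows that the $k$ sets $W_z$, $z\in Q$, cover at least $(k\theta-o(1))np^k$ vertices of $N(Q)$. So for some position $i$, the vertex $z=x_i\in Q$ and the set $R=Q-z$ satisfy
\[
|N(R)\cap W_z|\ge(\theta-o(1))np^k\ge(|W_z|+\alpha np/20)p^{k-1}.
\]
Fix $i$. Let $\cB$ be the set of such paths, and let $\cB_z$ consist of those with $x_i=z$. Apply Claim~\ref{cl:spread} to the set $R$ of a uniformly random member of each non-empty $\cB_z$. This gives
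\[
\sum_z\ \sum_{P,P'\in\cB_z}\big(p^{-|R\cap R'|}-1\big)\ge\delta\sum_z|\cB_z|^2\ge\frac{\delta|\cB|^2}{2n_i}.
\]
A pair contributing to the left side has a type $I\ni i$ with $|I|\ge2$, and $|R\cap R'|\le\min\{|I|,k\}-1$. By \eqref{eq:pairs} and \eqref{eq:mk}, the left side is $O(M_t^2/(\tau n_i))$. Thus $|\cB|=O(\tau^{-1/2}M_t)$.
\end{proof}

No path of $\cP_{2k}$ is called \emph{dead}. For $t=2k-1,\dots,k$, call a path of $\cP_t$ dead if it is stuck or has at least $\theta np^k/2$ dead extensions in $\cP_{t+1}$. If $d_t$ counts the dead paths in $\cP_t$, then Claim~\ref{cl:stuck} gives
\[
\frac{d_t}{M_t}\le O(\tau^{-1/2})+o(1)+\frac2\theta\cdot\frac{d_{t+1}}{M_{t+1}}.
\]
So $d_k\le\alpha M_k/4$ for large $C$. For $t<2k$, a path which is not dead extends, without becoming dead, by at least $\theta np^k/2-O(1)$ vertices of $\bigcap_{z\in Q}A_z$.

At least $\alpha M_k$ sets of size $k$ form a clique of $G$ together with $v$. Discard the at most $2\eta M_k$ of them which meet $X$, and those which in some order give a dead path of $\cP_k$. Then, as long as some $(k-1)$-set lies in between $1$ and $2k$ of the remaining sets, discard these too. This last step removes only $O(M_{k-1})=o(M_k)$ sets, so some survive. We can now greedily choose distinct vertices $y_1,\dots,y_{2k}$ such that any $k$ consecutive ones form a surviving set.

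The sequence $y_1,\dots,y_k,v,y_{k+1},\dots,y_{2k}$ is a $k$-path in $G-X$. Neither $(v,y_{k+1},\dots,y_{2k})$ nor $(v,y_k,\dots,y_1)$ is dead. Extend each of them as above by $k$ unused vertices. By the definition of the sets $A_z$, the result is a $k$-path in $G-X$, and the $k$ new vertices on either side form a clique of $G^*$. \qed

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} determines the threshold for $K_{k+1}$-resilience up to a constant factor for $k\le4$. For $k\ge5$ we have not been able to remove the factor $\log^{4/k}n$, although we expect $p\gg n^{-1/k}$ to suffice. The loss comes from absorption. Our absorbers have size $\Theta(\log^2n)$, so the reservoir has size $O(n/\log^2n)$, and the Connecting Lemma needs every $k$-clique to have $\Omega(\log^2n)$ common neighbours in it. Likewise, we do not know whether Theorem~\ref{thm:codegree} holds for $p\gg(\log n/n)^{1/k}$.

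For $k\le4$ it is natural to ask what happens in the critical window. Does $r_2(\Gnp)$ converge in probability for $p=cn^{-1/3}$, and if so, to which function of $c$?

\end{document}
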